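\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\ZP}{\mathsf{ZP}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\SL}{SL}

\title{The Arithmetic in the Isogeny Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

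\begin{document}

\begin{abstract}
How much can be defined from the isogeny relation between elliptic curves? Read as a relation on $j$-invariants, it is definable in $\C(t)$, a field whose decision problem is open. Scanlon left open whether the Zilber--Pink conjecture makes the complex field with this relation stable, and whether an effective form of the conjecture makes it decidable. We prove both implications. Under the conjecture the theory has an explicit axiomatisation, is $\omega$-stable, and is decidable exactly when the conjecture holds effectively. We also prove, with no hypothesis, that true arithmetic is interpretable once one can say that two cyclic isogenies have equinumerous kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Field with Isogeny}

It is not known whether the first-order theory of $\C(t)$ is decidable. One way to attack the problem is to look for complicated definable relations on the constants. The set $\CM$ of singular moduli, that is, of $j$-invariants of elliptic curves with complex multiplication, is definable in $\C(t)$, and Pheidas publicised the idea of deriving undecidability from it. Scanlon (2026) showed that this set is not enough:

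\begin{thm}[Scanlon]\label{thm:scanlon}
The theory of $(\C,+,\cdot,\CM)$ is stable and decidable.
\end{thm}

The isogeny relation is also definable in $\C(t)$ (Scanlon 2026, \S3), which makes it the next candidate.

\begin{definition}
The \emph{field with isogeny} is $\I=(\C,+,-,\cdot,0,1,\CM,\sim)$, where $x\sim y$ holds when the elliptic curves with $j$-invariants $x$ and $y$ are isogenous.
\end{definition}

Scanlon (2026, \S1) records two implications that he tried and was unable to prove: that the Zilber--Pink conjecture implies the stability of $\I$, and that an effective form of it implies the decidability of $\I$. Our aim is to prove them.

We need only a weak form of the conjecture. Let $\Phi_N$ be the $N$th modular polynomial, so that $\Phi_N(x,y)=0$ says that $x$ and $y$ are linked by a cyclic isogeny of degree $N$. For $x\in\C^n$ let $r(x)$ be the number of isogeny classes among the entries of $x$ that are not singular moduli. Let $\Sigma_B$ be the set of $x$ such that $\Phi_N(x_i,x_k)=0$ for some $N\leq B$, where either $i\neq k$, or $i=k$ and $N>1$.

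\begin{definition}\label{def:zp}
$\ZP$ is the following statement. For every $n$ and every non-empty Zariski closed $V\subseteq\C^n$ defined over $\Q$ there is a number $\beta(V)$ such that
\begin{equation}\label{eq:zp}
x\in V\ \text{ and }\ r(x)+\dim V<n\quad\Longrightarrow\quad x\in\Sigma_{\beta(V)}.
\end{equation}
\emph{Effective} $\ZP$ says that such a number can be computed from equations for $V$.
\end{definition}

\begin{rem}
The usual Zilber--Pink conjecture for products of modular curves (Habegger and Pila 2016) implies $\ZP$. For irreducible $V$ it gives finitely many proper special subvarieties containing every component of every $V\cap S$, with $S$ special, whose dimension exceeds $\dim V+\dim S-n$. A point $x$ lies on a special subvariety of dimension $r(x)$, so it lies on such a component when it satisfies the antecedent of (\ref{eq:zp}). Finally, each proper special subvariety is contained in some $\Sigma_B$. An algorithm listing the special subvarieties gives effective $\ZP$ in the same way.
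\end{rem}

Two examples show the phenomena that an axiomatisation must account for.

\begin{exmp}
Let $V$ be the line $x+y=1$. The antecedent of (\ref{eq:zp}) says that $x$ and $1-x$ are both singular moduli. This puts two conditions on a curve, and $\ZP$ allows only finitely many solutions. That is an instance of the Andr\'e--Oort conjecture, which is known in this setting (Pila 2011).
\end{exmp}

\begin{exmp}\label{ex:two}
The single condition $x\sim 1-x$ has infinitely many solutions, by Lemma~\ref{lem:dense} below. In an elementary extension of $\I$ it therefore has a transcendental solution. Such a solution satisfies none of the equations $\Phi_N(x,1-x)=0$.
\end{exmp}

\subsection{Main Results}

Our first result describes $\I$. The theory $\T$ is given in Definition~\ref{def:T}.

\begin{thm}\label{thm:main}
Assume $\ZP$.
\begin{enumerate}
\item[(i)] $\T$ axiomatises the theory of $\I$. Every formula is equivalent to a Boolean combination of existential formulas, and $\Qb$ is an elementary substructure of $\I$.
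\item[(ii)] The theory of $\I$ is $\omega$-stable.
\item[(iii)] The theory of $\I$ is decidable if and only if effective $\ZP$ holds.
\end{enumerate}
\end{thm}

This proves both of Scanlon's implications and adds a converse to the second. Stability passes to reducts, so (ii) also covers $(\C,+,\cdot,\sim)$. We do not prove $\ZP$, and so the unconditional question whether that structure is stable (Scanlon 2026, Question~5.5) is answered here only relative to it.

A stable theory cannot interpret arithmetic. Our second result identifies a small addition which can. Let
\[
\Eq(x,y,z,w)\quad\Longleftrightarrow\quad \Phi_N(x,y)=\Phi_N(z,w)=0\ \text{ for some }N\geq1 .
\]
In words, the two pairs are linked by cyclic isogenies with equinumerous kernels.

\begin{thm}\label{thm:main2}
The structure $(\C,+,\cdot,\Eq)$ interprets $(\N,+,\cdot)$ without parameters.
\end{thm}

No conjecture is needed here. Since $\C$ is definable in $\C(t)$, a definition of $\Eq$ in $\C(t)$ would show that field to be undecidable.

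\subsection{Fields with Special Points}

The closest earlier result is Theorem~\ref{thm:scanlon}. Its proof describes the structure induced on $\CM$ and then applies a theorem of Casanovas and Ziegler (2001) on expansions by a small predicate. The isogeny relation involves every complex number, so that route is not available.

We use instead the predimension method of Hrushovski (1993). Poizat (2001) applied it to fields with a distinguished subgroup, and the idea that a conjecture on unlikely intersections makes a predimension inequality first-order is due to Zilber (2002). Our existence axiom is a statement about likely intersections, a subject treated in much greater generality by Eterovi\'c and Scanlon (2022). We prove it directly by perturbing a transverse intersection within a dense group, a technique used for blurred functions by Kirby (2019) and by Aslanyan and Kirby (2022). Two further steps adapt the method to $\I$. Rado's theorem on independent transversals reduces every existence problem to one axiom scheme. Generic elements are then obtained by declaring one more isogeny class to lie in $\CM$.

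The field $\C(t)$ itself is now known to be unstable (Dembner and Franklin 2026; Conant, Freitag, Terry and Ye 2026). Dembner and Franklin find an order among isogenies that carry one marked torsion point to another, and they note that the case of the bare relation remains open. Under $\ZP$, Theorem~\ref{thm:main} shows that their marking cannot be dispensed with.

\subsection{Outline of paper}

Section~\ref{sec:def} sets out the axioms and the predimension. Section~\ref{sec:axioms} checks the axioms in $\I$, and Section~\ref{sec:ext} proves two extension lemmas for saturated models. The main theorems are proved in Sections~\ref{sec:main} and~\ref{sec:main2}. The classical facts we quote are stated in Appendix~\ref{ap:facts}.

\section{Definitions for a Theory of Isogeny}\label{sec:def}

In an algebraically closed field of characteristic $0$, write $x\approx y$ if $\Phi_N(x,y)=0$ for some $N$. This is an equivalence relation, since any three elements lie in a subfield that embeds in $\C$. Equivalent elements are algebraic over one another. Call $x$ \emph{singular} if $\Phi_N(x,x)=0$ for some $N>1$. In $\I$ these notions agree with $\sim$ and $\CM$. Example~\ref{ex:two} shows that we must keep them apart in other models. The word \emph{class} on its own will mean a $\sim$-class.

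\begin{definition}\label{def:T}
Assume $\ZP$ and fix a function $\beta$ as in Definition~\ref{def:zp}. The theory $\T$ says the following of a structure $K$.
\begin{enumerate}
\item[(T1)] $K$ is an algebraically closed field of characteristic $0$. The relation $\sim$ is an equivalence relation containing $\approx$. The set $\CM$ is a union of classes containing the singular elements. Roots of the Hilbert class polynomials of distinct imaginary quadratic fields lie in distinct classes.
\item[(T2)] For each $V$, implication (\ref{eq:zp}) holds, where $r(x)$ counts the classes outside $\CM$ that contain an entry of $x$.
\item[(T3)] If $W\subseteq K^m\times K^m$ is constructible and its projection to the first factor is Zariski dense, then there is $(x,y)\in W$ with $x_i\sim y_i$ for all $i\leq m$.
\end{enumerate}
\end{definition}

All three are first-order schemes. The first and third are recursive,\footnote{A constructible subset of $K^m$ given by $\psi$ is dense exactly when $\exists^\infty x_1\cdots\exists^\infty x_m\,\psi$. For a ring formula $\chi$, we may express $\exists^\infty x\,\chi(x)$ by $\forall u\,\exists x\,(\chi(x)\wedge\chi(u-x))$.} and the second is recursive in $\beta$.

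The predimension compares the transcendence degree of a set with the number of its relations that no modular equation explains.

\begin{definition}
Let $K$ satisfy (T1), let $\Qb\subseteq A\subseteq K$, and let $b\subseteq K$ be finite. A class is \emph{free over $A$} if it meets neither $A$ nor $\CM$. Let $s(b/A)$ be the number of $\approx$-classes that meet $b$ and not $A$. Let $e(b/A)$ be the number of classes that meet $b$ and are free over $A$. Put
\[
\delta(b/A)=\td(b/A)-s(b/A)+e(b/A).
\]
An algebraically closed subfield $A$ is \emph{strong} if $\delta(b/A)\geq0$ for all finite $b\subseteq K$.
\end{definition}

We write $Ab$ for $A\cup b$, and pass freely between finite sets and tuples listing them. The \emph{field type} of a tuple is its quantifier-free type in the language of rings. Clearly $e(b/A)\leq s(b/A)$. Each of the three terms of $\delta$ is additive, so
\begin{equation}\label{eq:add}
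\delta(bc/A)=\delta(b/A)+\delta(c/Ab).
\end{equation}

\begin{definition}
Let $A$ be strong. Put $d(a/A)=\min\{\delta(b/A): a\subseteq b,\ b\text{ finite}\}$. A finite set $b$ is \emph{closed over $A$} if $\delta(c/Ab)\geq0$ for all finite $c$. An element $a$ is \emph{generic over $A$} if $d(a/A)\geq1$.
\end{definition}

By (\ref{eq:add}), any $b$ attaining the minimum in $d(a/A)$ is closed. In particular $b$ is closed if $\delta(b/A)=0$. A single element $a$ has $\delta(a/A)\leq1$, with equality exactly when its class is free over $A$. So a generic element has a free class and its singleton is closed.

\subsection{Basic properties of strong subfields}

\begin{lem}\label{lem:base}
In every model of $\T$ the field $\Qb$ is strong. On $\Qb$, the relation $\sim$ is $\approx$ and $\CM$ is the set of singular elements.
\end{lem}

\begin{proof}
Let $x$ be an $n$-tuple of non-singular elements, no two related by $\approx$. It lies in no $\Sigma_B$. Applying (T2) to its Zariski closure over $\Q$ gives
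\begin{equation}\label{eq:ineq}
r(x)+\td(x/\Qb)\geq n.
\end{equation}
For algebraic $x$, the case $n=1$ shows that non-singular elements lie outside $\CM$. The case $n=2$ shows that $\sim$ and $\approx$ agree on them. On singular elements the two relations agree by (T1) and (A.2).

Now let $b$ be finite. Choose one algebraic element from each class outside $\CM$ that meets both $b$ and $\Qb$, and suppose there are $k$ of these. Let $x$ list them, together with one element from each $\approx$-class meeting $b\setminus\Qb$. Then $n=k+s(b/\Qb)$, $r(x)=k+e(b/\Qb)$ and $\td(x/\Qb)=\td(b/\Qb)$. So (\ref{eq:ineq}) says that $\delta(b/\Qb)\geq0$.
\end{proof}

\begin{lem}\label{lem:hull}
Let $A$ be strong, let $b$ be closed over $A$, and let $B$ be the algebraic closure of the field $A(b)$.
\begin{enumerate}
\item[(i)] If $z\in B$ is not $\approx$-related to any element of $Ab$, then its class is free over $Ab$ and meets $B$ exactly in the $\approx$-class of $z$.
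\item[(ii)] $B$ is strong.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $c\subseteq B$ we have $0\leq\delta(c/Ab)=e(c/Ab)-s(c/Ab)\leq0$. Sets $c$ with one and two elements give (i).

For (ii), let $c\subseteq K$ be finite. Choose a finite $c_0\subseteq B$ containing $c\cap B$ and an element of each class that meets both $c$ and $B$. Each of $\td$, $s$ and $e$ takes the same value on $c$ over $B$ as over $Abc_0$. Hence
\[
\delta(c/B)=\delta(cc_0/Ab)-\delta(c_0/Ab)=\delta(cc_0/Ab)\geq0.\qedhere
\]
\end{proof}

Part (i) says that the field structure of $B$, together with $\sim$ and $\CM$ on $Ab$, determines $\sim$ and $\CM$ on $B$. We record this in the form in which it is used.

\begin{lem}\label{lem:iso}
Let $A$ and $A'$ be strong in models of $\T$, and let $b$ and $b'$ be closed over them. Suppose a field isomorphism $A(b)\to A'(b')$ takes $A$ onto $A'$ and $b$ to $b'$, and preserves $\sim$, $\CM$ and their negations on $Ab$. Then any extension of it to the algebraic closures is an isomorphism of strong subfields in the full language.\qed
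\end{lem}

\begin{lem}\label{lem:countable}
Every countable subset of a model of $\T$ lies in a countable strong subfield.
\end{lem}

\begin{proof}
Start from $\Qb$ and absorb the elements one at a time by Lemma~\ref{lem:hull}(ii). The union of the resulting chain is strong, because for a fixed finite set the values of $\td$, $s$ and $e$ over the union are reached at a finite stage.
\end{proof}

\section{Proving the Axioms}\label{sec:axioms}

The structure $\I$ satisfies (T1) by (A.1) and (A.2), and (T2) restates $\ZP$. The remaining scheme holds unconditionally.

\begin{lem}\label{lem:dense}
Both $\I$ and its substructure $\Qb$ satisfy \textup{(T3)}.
\end{lem}

\begin{proof}
Let $W\subseteq\C^m\times\C^m$ be as in (T3). By generic smoothness, $W$ contains the graph of a holomorphic map $h:U\to\C^m$ on some open polydisc $U$. Shrink $U$ so that the coordinate functions, and those $h_i$ that are not constant, omit $0$ and $1728$. Taking local inverses of $j$, we obtain a non-empty open $\Omega\subseteq\HH^m$ with $j(\Omega)\subseteq U$ and a holomorphic $\eta:\Omega\to\HH^m$ such that $j(\eta(\tau))=h(j(\tau))$. Here $j$ is applied to each coordinate, and $\eta_i$ is constant when $h_i$ is.

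For $g\in\SL_2(\mathbb{R})^m$ consider the equations
\begin{equation}\label{eq:system}
\tau_i-g_i\,\eta_i(\tau)=0\qquad(i\leq m).
\end{equation}
Fix $\tau^0\in\Omega$. The $g_i$ taking $\eta_i(\tau^0)$ to $\tau^0_i$ form a coset of the group of rotations about $\tau_i^0$. As $g_i$ runs over this coset, its derivative $\lambda_i$ at $\eta_i(\tau^0)$ runs over a circle centred at $0$. The Jacobian determinant of (\ref{eq:system}) with respect to $\tau$, at $\tau^0$, is
\[
\det\bigl(I-\operatorname{diag}(\lambda_1,\dots,\lambda_m)\,D\eta(\tau^0)\bigr).
\]
This is a polynomial in $\lambda$ with constant term $1$, so its average over the product of the circles is $1$. There is therefore some $g^0$ for which $\tau^0$ is a solution with non-zero Jacobian.

By the implicit function theorem, (\ref{eq:system}) has a solution $\tau\in\Omega$ for every $g$ near $g^0$. Since $\SL_2(\Q)$ is dense in $\SL_2(\mathbb{R})$, we may take $g$ rational. Then $(x,y)=(j(\tau),j(\eta(\tau)))$ lies in $W$, and $x_i\sim y_i$ for all $i$ by (A.1).

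This point satisfies equations $\Phi_{N_i}(x_i,y_i)=0$. If $W$ is defined over $\Qb$, they cut out a non-empty constructible subset of $W$ defined over $\Qb$, which has an algebraic point.
\end{proof}

The axioms in (T2) are universal. So, under $\ZP$, both $\I$ and $\Qb$ are models of $\T$.

\section{Proving the Extension Lemmas}\label{sec:ext}

Throughout this section $K$ is an $\aleph_1$-saturated model of $\T$. The first lemma says that a configuration permitted by the predimension occurs in $K$, perhaps with extra relations.

\begin{lem}\label{lem:realise}
Let $K_0$ satisfy \textup{(T1)}, let $A\subseteq K_0$ be a countable algebraically closed subfield, and let $f:A\to K$ be an embedding in the full language. Let $b$ be a finite tuple from $K_0$ with $\delta(c/A)\geq0$ for all $c\subseteq b$. Then some $b'$ in $K$ realises the image under $f$ of the field type of $b$ over $A$, and satisfies:
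\begin{enumerate}
\item[(a)] if $b_i\sim b_k$ then $b'_i\sim b'_k$;
\item[(b)] if $b_i\sim u$ with $u\in A$ then $b'_i\sim f(u)$;
\item[(c)] the classes in $\CM$ that meet $b$ and not $A$ are sent injectively to classes in $\CM$ that do not meet $f(A)$.
\end{enumerate}
In particular $\CM(b_i)$ implies $\CM(b'_i)$.
\end{lem}

\begin{proof}
Choose a representative in $b$ of each $\approx$-class meeting $b\setminus A$. The field type records which entries lie in $A$ and which are related by $\approx$. So it suffices to put the representatives in the right classes.

We form a family of sets of representatives. For each free class $C$ meeting $b$, let $R_C$ be the set of representatives in $C$, and include $|R_C|-1$ copies of $R_C$. For each representative whose class is not free, include its singleton. If a subfamily has union $c$, then the number of its members is at most
\[
|c|-e(c/A)=s(c/A)-e(c/A)\leq\td(c/A).
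\]
By Rado's theorem (A.3), the family has a transversal $x_1,\dots,x_m$ that is algebraically independent over $A$. It omits exactly one representative $y_C$ from each free class $C$, and no others.

Give each $x_i$ a \emph{partner} as follows. If its class $C$ is free, the partner is the variable corresponding to $y_C$. If $C$ meets $A$, it is $f(u)$ for some $u\in C\cap A$. Otherwise $C\subseteq\CM$, and the partner is an element $u_C$ of $\CM$ in $K$. We choose the $u_C$ in distinct classes, none meeting $f(A)$. Saturation allows this, since (T1) provides infinitely many classes in $\CM$.

Let $\theta$ be a formula in the transported field type. From each solution of $\theta$ in $K$ form the pair $(x',y')$, where $x'$ lists the entries corresponding to $x_1,\dots,x_m$ and $y'$ lists the values of their partners. These pairs form a constructible set. Its first projection is dense, because $x_1,\dots,x_m$ are independent over $A$. By (T3), $\theta$ has a solution in which every $x_i'$ is $\sim$-related to its partner. By saturation the whole field type has such a solution, and this is the required $b'$.
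\end{proof}

We also need generic elements. It is not enough to approximate them and appeal to compactness, because $\approx$ is an infinite disjunction and $s$ can increase in a limit. The second half of the next proof deals with this.

\begin{lem}\label{lem:generic}
For every countable strong $A\subseteq K$, some element of $K$ is generic over $A$.
\end{lem}

\begin{proof}
We first find, for each $m\geq2$, an element $a_m$ such that
\begin{equation}\label{eq:approx}
\delta(b/A)\geq1\quad\text{whenever } a_m\in b\text{ and }|b|<m.
\end{equation}
Since $0$ is singular, (T3) and saturation give $c_1,\dots,c_m\in\CM$ that are algebraically independent over $A$. Then $\delta(c/A)=0$, so Lemma~\ref{lem:hull} applies to the algebraic closure $B$ of $A(c)$. Put $a_m=c_1+\dots+c_m$.

Given $b$ as in (\ref{eq:approx}), let $b_0=b\cap B$. Passing from the base $B$ to the base $Ab_0$ leaves $s$ unchanged on $b$ and cannot lower $\td$ or $e$. So $\delta(b/Ab_0)\geq\delta(b/B)\geq0$, and hence $\delta(b/A)\geq\delta(b_0/A)$. Let $J$ be the set of $i$ such that $c_i$ is $\approx$-related to an element of $b_0$. Lemma~\ref{lem:hull}(i) gives $s(b_0/A)-e(b_0/A)=|J|$. As $|J|<m$, the elements $a_m$ and $c_i$ for $i\in J$ are independent over $A$. They are algebraic over $A(b_0)$, so $\td(b_0/A)\geq|J|+1$. This proves (\ref{eq:approx}).

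Now let $a\in K$ realise the limit of the complete types of the $a_m$ over $A$ along a non-principal ultrafilter. The class of each $a_m$ is free over $A$, and so the class of $a$ is too. Suppose $a$ is not generic. Then $\delta(b/A)=0$ for some $b=(b_1,\dots,b_n)$ with $b_1=a$.

Let $\pi(x)$ be the conjunction of the formulas $\CM(x_i)$ and $x_i\sim x_k$ true of $b$, together with one true formula $x_i\sim u$, with $u\in A$, for each $b_i$ whose class meets $A$. Consider a tuple with the field type of $b$ over $A$ that satisfies $\pi\wedge\CM(x_1)$. It would have the same $\td$ and $s$ as $b$, and a smaller $e$. Since $A$ is strong, there is no such tuple. By saturation there is a formula $\theta$ in the field type of $b$ such that
\begin{equation}\label{eq:none}
K\models\neg\exists x\,\bigl(\theta\wedge\pi\wedge\CM(x_1)\bigr).
\end{equation}

The element $a$ satisfies $\exists x_2\cdots\exists x_n(\theta\wedge\pi)$. So for some $m>n$ there is a solution $b^*$ of $\theta\wedge\pi$ with first entry $a_m$. Let $c\subseteq b^*$ meet the class of $a_m$. Adding $a_m$ to $c$ leaves $e$ unchanged, and raises $\td$ only if it also raises $s$. Thus (\ref{eq:approx}) gives
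\[
\delta(c/A)\geq\delta(ca_m/A)\geq1.
\]

Let $K_0$ be $K$ with the class of $a_m$ added to $\CM$. It satisfies (T1) and agrees with $K$ on $A$. The change lowers $\delta(c/A)$ by one if $c$ meets that class, and otherwise leaves it alone. So every $c\subseteq b^*$ has $\delta(c/A)\geq0$ in $K_0$. Lemma~\ref{lem:realise}, applied to $b^*$ and the identity on $A$, yields a solution of $\theta\wedge\pi\wedge\CM(x_1)$ in $K$. This contradicts (\ref{eq:none}).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We assume $\ZP$ in this section. All three parts of the theorem follow from one back-and-forth argument.

\begin{lem}\label{lem:bf}
Let $K$ and $K'$ be $\aleph_1$-saturated models of $\T$. Every isomorphism $f:A\to A'$, in the full language, between countable strong subfields of $K$ and $K'$ is elementary.
\end{lem}

\begin{proof}
By symmetry it is enough to extend $f$ to a map of the same kind defined at a given $a\in K$.

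If $a$ is generic over $A$, take $a'$ generic over $A'$ by Lemma~\ref{lem:generic}. Over their respective bases, both are transcendental, have free classes, and form closed singletons. So Lemma~\ref{lem:iso} applies.

Otherwise $\delta(b/A)=0$ for some $b$ containing $a$. Take $b'$ from Lemma~\ref{lem:realise}. It has the same $\td$ and $s$ as $b$. Classes that are not free are sent to classes that are not free, so $e(b'/A')\leq e(b/A)$. Since $A'$ is strong, equality holds. Hence the free classes meeting $b$ are sent injectively to free classes. Together with (a), (b) and (c), this shows that $\sim$, $\CM$ and their negations are preserved on $Ab$. Finally $\delta(b'/A')=0$, so $b'$ is closed and Lemma~\ref{lem:iso} applies again.
\end{proof}

\begin{restated}{\ref{thm:main}.i}
$\T$ axiomatises the theory of $\I$. Every formula is equivalent to a Boolean combination of existential formulas, and $\Qb$ is an elementary substructure of $\I$.
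\end{restated}

\begin{proof}
Given two models of $\T$, pass to $\aleph_1$-saturated elementary extensions. By Lemmas~\ref{lem:base} and~\ref{lem:bf}, any field isomorphism between their copies of $\Qb$ is elementary. So $\T$ is complete. Section~\ref{sec:axioms} showed that $\I$ and $\Qb$ are models, and the identity map gives $\Qb\preceq\I$.

For the remaining claim it suffices, by compactness, to show that tuples $a$ and $a'$ in an $\aleph_1$-saturated model have the same type if they satisfy the same existential formulas. Choose $b\supseteq a$ with $\delta(b/\Qb)=d(a/\Qb)$. By saturation there is an embedding of the countable substructure $\Qb(b)$ taking $a$ to $a'$. The image $b'$ of $b$ has $\delta(b'/\Qb)=\delta(b/\Qb)$, so $d(a'/\Qb)\leq d(a/\Qb)$. By symmetry the two are equal, and so $b'$ is closed. Now apply Lemmas~\ref{lem:iso} and~\ref{lem:bf}.
\end{proof}

\begin{restated}{\ref{thm:main}.ii}
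The theory of $\I$ is $\omega$-stable.
\end{restated}

\begin{proof}
By Lemma~\ref{lem:countable}, it is enough to count the types of elements $a$ of an $\aleph_1$-saturated model over a countable strong subfield $A$. Extend $a$ to a tuple $b$ that is closed over $A$. By Lemmas~\ref{lem:iso} and~\ref{lem:bf}, the type of $b$ over $A$ is determined by:
\begin{enumerate}
\item its field type over $A$;
\item the restrictions of $\sim$ and $\CM$ to $b$;
\item for each entry, the class of $A$ containing it, if there is one.
\end{enumerate}
There are only countably many possibilities for these data.
\end{proof}

\begin{restated}{\ref{thm:main}.iii}
The theory of $\I$ is decidable if and only if effective $\ZP$ holds.
\end{restated}

\begin{proof}
If $\beta$ is computable, then $\T$ is a complete, recursively axiomatised theory and is therefore decidable. Conversely, for each $V$ and $B$, implication (\ref{eq:zp}) with bound $B$ is expressed by a sentence that can be written down effectively. By $\ZP$, this sentence is true for some $B$. Given a decision procedure, we find such a $B$ by testing $B=1,2,\dots$ in turn.
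\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

We no longer assume $\ZP$. In this section, definability means definability without parameters in $(\C,+,\cdot,\Eq)$ and its quotient sorts. The formula $\Eq(x,y,x,y)$ defines $\sim$, and $\exists z\,\exists w\,(z\neq w\wedge\Eq(x,x,z,w))$ defines $\CM$.

If $x\sim y$ and $x$ is not singular, exactly one $N$ has $\Phi_N(x,y)=0$. Two such pairs are related by $\Eq$ exactly when they have the same $N$. The quotient is thus a copy of the set of positive integers, and $\Phi_N(x,y)=0$ is a definable relation in the three variables $N$, $x$ and $y$.

\begin{lem}\label{lem:primes}
Coprimality of positive integers is definable. Hence so are the primes, the finite sets of primes with membership, and the relation `$N=p^k$ for some $k\geq1$', where the first two are quotient sorts.
\end{lem}

\begin{proof}
Given $M$ and $N$, consider the $L$ for which there are non-singular $x,y,z$ with
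\[
\Phi_M(x,y)=\Phi_N(y,z)=\Phi_L(x,z)=0.
\]
A composite of cyclic isogenies of coprime degrees is cyclic. So if $M$ and $N$ are coprime, the only such $L$ is $MN$. In general, let $y=j(\tau)$ be non-singular and let $x=j(M\tau)$. Then $z=j(\tau/N)$ gives $L=MN$, while $z=j(N\tau)$ gives $L=MN/\gcd(M,N)^2$. Thus $M$ and $N$ are coprime exactly when $L$ is unique.

Every prime factor of $M$ divides $N$ if and only if every number coprime to $N$ is coprime to $M$. The quotient of this preorder is the lattice of finite sets of primes. We identify the primes with its atoms. The numbers lying over the atom $p$ are the $p^k$ with $k\geq1$.
\end{proof}

Singular moduli now supply a binary relation on the primes. Let $\nu(x,p)$ be the number of $k\geq1$ such that $\Phi_{p^k}(x,x)=0$.

\begin{lem}\label{lem:split}
There is a definable relation $R$ such that, for all primes $p>3$ and $q$, $R(p,q)$ holds if and only if $q$ splits in $\Q(\sqrt{-p})$.
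\end{lem}

\begin{proof}
Let $x$ be singular and isogenous to neither $0$ nor $1728$. Its endomorphism ring is an order $O=\Z+fO_F$ in an imaginary quadratic field $F$ with $O_F^\times=\{\pm1\}$. By (A.2), $\Phi_N(x,x)=0$ exactly when $O$ has a primitive element of norm $N$. Each $\Q$-line in $F$ contains exactly one primitive element up to sign.

Suppose $p$ does not split in $F$, and let $\alpha$ be primitive of norm $p^k>1$. Only one prime lies over $p$, so $\alpha O_F=\bar\alpha O_F$ and $\bar\alpha=\pm\alpha$. Primitivity rules out $\alpha\in\Z$. So $\alpha$ lies on the purely imaginary line and $\alpha^2=-p^k$. As $F\neq\Q(i)$, the exponent $k$ is odd. Hence $\nu(x,p)\leq1$, and $\nu(x,p)=1$ forces $F=\Q(\sqrt{-p})$.

Suppose instead that $p$ splits, and let $\mathfrak p$ lie over it. Write $f=p^af'$ with $f'$ prime to $p$. Some positive power of $\mathfrak p$ has a generator $\alpha\equiv1\pmod{f'O_F}$. For $n\geq1$ we have $p^a\alpha^n\in O$, so the primitive elements of the line $\Q\alpha^n$ have norm a power of $p$. Comparing valuations at $\mathfrak p$ and $\bar{\mathfrak p}$ shows that these lines are distinct. Since $O$ has finitely many elements of each norm, $\nu(x,p)$ is infinite.

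Let $R(p,q)$ say that some such $x$ has $\nu(x,p)=1$ and $\nu(x,q)\geq2$. By the above, this implies that $q$ splits in $\Q(\sqrt{-p})$. For the converse, take $x$ with endomorphism ring $\Z[\sqrt{-p}]$.
\end{proof}

It remains to build the numbers from finite sets by Hume's Principle. The definitions of sum and product below are the Fregean ones; versions using only finite sets are given by Stafford (2021, \S2).

\begin{restated}{\ref{thm:main2}}
The structure $(\C,+,\cdot,\Eq)$ interprets $(\N,+,\cdot)$ without parameters.
\end{restated}

\begin{proof}
Let $X$, $Y$ and $Z$ range over finite sets of primes greater than $3$. Suppose $X$ and $Y$ are disjoint. For each $(p,p')\in X\times Y$, Lemma~\ref{lem:split} and (A.4) give a prime $q$ such that $p$ and $p'$ are the only members of $X\cup Y$ bearing $R$ to $q$. Every subset of $X\times Y$ therefore has the form
\[
\{(p,p')\in X\times Y:\ \exists q\in Q\ (R(p,q)\wedge R(p',q))\}
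\]
for a finite set of primes $Q$. So we can quantify over all relations between disjoint finite sets.

Arbitrary $X$ and $Y$ are equinumerous if and only if some $Z$ disjoint from both is in bijection with each. This is now a definable equivalence relation. Write $\#X$ for the equivalence class of $X$; these classes correspond to the natural numbers.

We have $a+b=c$ if and only if there are disjoint $X$ and $Y$ with $\#X=a$, $\#Y=b$ and $\#(X\cup Y)=c$. We have $a\cdot b=c$ if and only if there are disjoint $X$ and $Z$ with $\#X=a$ and $\#Z=c$, and a function $Z\to X$ whose fibre over each element of $X$ has number $b$. Both conditions are definable.
\end{proof}

\section{Conclusion}

Under $\ZP$, the field with isogeny is $\omega$-stable, and deciding its theory is the same problem as computing the bounds in $\ZP$. If those bounds are computable, the bare isogeny relation cannot be the source of an undecidability proof for $\C(t)$. Comparing the degrees of isogenies, on the other hand, yields true arithmetic.

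Two questions remain. One is whether the stability of $\I$ can be proved without $\ZP$. The other is whether $\Eq$ is definable in $\C(t)$; a positive answer would settle the decision problem for that field.

\appendix
\section{Classical Facts}\label{ap:facts}

For (A.1) and (A.2) see Cox (2013, \S\S10--14). We write $\HH$ for the upper half-plane.

\begin{enumerate}
\item[(A.1)] The modular polynomial $\Phi_N\in\Z[X,Y]$ is computable from $N$ and, up to sign, is monic in each variable. We have $\Phi_N(j(E),j(E'))=0$ if and only if there is an isogeny $E\to E'$ with cyclic kernel of order $N$. Isogenous curves satisfy such an equation, and $N$ is unique if they lack complex multiplication. The map $j:\HH\to\C$ is surjective and is locally biholomorphic over $\C\setminus\{0,1728\}$. We have $\Phi_N(j(\tau),j(N\tau))=0$, and $j(g\tau)\sim j(\tau)$ for $g\in\SL_2(\Q)$.

\item[(A.2)] Singular moduli are algebraic, and are exactly the roots of the polynomials $\Phi_N(X,X)$ with $N>1$. The endomorphism rings of the corresponding curves are exactly the orders $O$ in imaginary quadratic fields. An element of $O$ has degree equal to its norm. It has cyclic kernel if and only if it is \emph{primitive}, meaning that it lies in $nO$ for no integer $n>1$. Two singular moduli are isogenous if and only if their fields agree. The fields of $0$ and $1728$ are $\Q(\sqrt{-3})$ and $\Q(i)$. The Hilbert class polynomial of $F$ lies in $\Z[X]$, is computable from $F$, and has as its roots the singular moduli with endomorphism ring $O_F$.

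\item[(A.3)] (Rado 1942.) Let $S_1,\dots,S_m$ be finite subsets of a field extension of $A$. Suppose $\td(\bigcup_{i\in J}S_i/A)\geq|J|$ for every $J\subseteq\{1,\dots,m\}$. Then there are $x_i\in S_i$ with $\td(x_1,\dots,x_m/A)=m$.

\item[(A.4)] Let $S$ be a finite set of primes and let $S_0\subseteq S$. There is a prime $q$ such that, for $p\in S$, $q$ splits in $\Q(\sqrt{-p})$ exactly when $p\in S_0$. This follows from Chebotarev's theorem, since the numbers $-p$ are independent modulo squares.
\end{enumerate}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Aslanyan, V. and J. Kirby (2022). Blurrings of the $j$-function. \emph{Quarterly Journal of Mathematics} 73.

Casanovas, E. and M. Ziegler (2001). Stable theories with a new predicate. \emph{Journal of Symbolic Logic} 66.

Conant, G., J. Freitag, C. Terry and J. Ye (2026). Progress on the stable fields conjecture. arXiv:2611.31356.

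Cox, D. A. (2013). \emph{Primes of the Form $x^2+ny^2$}. 2nd ed. Wiley.

Dembner, S. and C. Franklin (2026). $\C(t)$ has the strict order property. arXiv:2611.30227.

Eterovi\'c, S. and T. Scanlon (2022). Likely intersections. arXiv preprint.

Habegger, P. and J. Pila (2016). O-minimality and certain atypical intersections. \emph{Annales scientifiques de l'\'Ecole normale sup\'erieure} 49.

Hrushovski, E. (1993). A new strongly minimal set. \emph{Annals of Pure and Applied Logic} 62.

Kirby, J. (2019). Blurred complex exponentiation. \emph{Selecta Mathematica} 25.

Pila, J. (2011). O-minimality and the Andr\'e--Oort conjecture for $\C^n$. \emph{Annals of Mathematics} 173.

Poizat, B. (2001). L'\'egalit\'e au cube. \emph{Journal of Symbolic Logic} 66.

Rado, R. (1942). A theorem on independence relations. \emph{Quarterly Journal of Mathematics} 13.

Scanlon, T. (2026). Decidability of some complicated structures definable in $\C(t)$. \emph{Journal of Symbolic Logic}, published online. arXiv:2508.17485.

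Stafford, W. (2021). The potential in Frege's theorem. arXiv preprint.

Zilber, B. (2002). Exponential sums equations and the Schanuel conjecture. \emph{Journal of the London Mathematical Society} 65.

\endgroup
\end{document}
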